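\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\head}[1]{\medskip\noindent{\bf\underline{#1}:}\ }
\begin{document}

\title{\bf Binary Cascades to Chaos and the\\ Algebraic Independence of their Onset Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
In the Lorenz order of binary sequences, all cascades of period multiplications obey one scaling law. Its only free constant is fixed by the onset point, where the cascade ends. For cascades with bounded multiplying factors, we prove that two onset points are algebraically independent unless their binary expansions come from one sequence by substituting two words of equal length. The onset points of all the stationary cascades born at one orbit are algebraically independent. For two wide classes of families, all the algebraic relations are listed.

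\section{Introduction}

Cascades of bifurcations are the best known way in which a simple system becomes chaotic, and much of their structure is common to all unimodal maps. Metropolis {\it et al.} \cite{mss} listed the periodic windows in their universal order. Feigenbaum \cite{feig} found the scaling of period doubling, and Pomeau and Manneville \cite{pm} described intermittency. Derrida {\it et al.} \cite{dgp} introduced a product of windows which generates period tripling, period quadrupling and any mixture of such steps. L\'opez-Ruiz \cite{lr} carried part of this picture to an ordered set of binary sequences. He attached a fraction to each periodic orbit and derived scaling laws for these fractions along the period-doubling and intermittency routes.

The fractions of a cascade converge to a real number, which we call its {\it onset point}. It is an external angle of an infinitely renormalizable real quadratic polynomial \cite{douady}. For the first period-doubling cascade it is one minus the Thue--Morse constant, which Mahler \cite{mahler} proved transcendental. Bonanno {\it et al.} \cite{bcit} extended this to every period-doubling cascade, and the criterion of Adamczewski and Bugeaud \cite{ab} shows that no onset point is an algebraic irrational.

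Less is known about several onset points at a time. For cascades that repeat one step and share its multiplying factor, the work of Kubota and Nishioka \cite{kubota,nishioka} reduces the question to the independence of certain infinite products. Bundschuh and V\"a\"an\"anen \cite{bv} studied such products under hypotheses on the generating polynomials. A theorem of Adamczewski and Faverjon \cite{af} settles the case of pairwise multiplicatively independent factors. Loxton and van der Poorten \cite{lvdp}, Tachiya \cite{tachiya}, and Amou and V\"a\"an\"anen \cite{av} treated some functions whose defining equations change from step to step. To our knowledge, these results cover neither the family of all stationary cascades nor an arbitrary pair of bounded cascades.

Our aim is to settle these two cases and to find the relations in larger families. Section 2 recalls the order and the product of orbits, and studies the zeros of the associated polynomials. Section 3 extends the scaling law of \cite{lr} to every cascade and states the main result, Theorem 2. Section 4 proves it, and section 5 gives the conclusions.

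\section{Products in the Space of Binary Sequences}

We follow the terminology of \cite{lr}. A binary word $A=\alpha_1\ldots\alpha_m$ has length $|A|=m$, and its conjugate $\overline A$ is obtained by exchanging $0$ and $1$. It is a {\it characteristic orbit} if it is not a power of a shorter word and is the smallest word beginning with $1$ among the cyclic permutations of $A$ and $\overline A$. Its {\it associated fraction} is $r(A)=0.AAA\ldots$ in base two. The Lorenz order is the order of these fractions. Apart from $1$ and $10$, a characteristic orbit begins with $100$, because it contains two cyclically consecutive equal digits. To any word we attach the polynomial
\[
P_A(x)=\sum_{j=1}^{m}(2\alpha_j-1)x^{j-1},\qquad\text{so that}\qquad
2r(A)-1=\frac{P_A(1/2)}{2(1-2^{-m})}.
\]

\head{Product of orbits}
For a finite or infinite word $B$, let $A*B$ be obtained from $B$ by replacing $1$ by $A$ and $0$ by $\overline A$. This is the block product of Keane \cite{keane}. It is associative, and
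\[
P_{A*B}(x)=P_A(x)\,P_B(x^{|A|}).
\]
On characteristic orbits it is the product of \cite{dgp}, or tuning \cite{douady}, and the result is again characteristic. For example, $A*10=A\overline A$ is period doubling and $10*100=100101$. A characteristic orbit of length at least two is {\it prime} if it is not the product of two shorter ones. Every characteristic orbit other than $1$ is a product of primes. Table 1 lists the first primes.

We use the following standard fact of kneading theory \cite{dgp,mt,douady,jung}.

\medskip\noindent
{\bf (K)} {\it If $A\ne10$ is prime, then $P_A$ has a simple zero $t_A\in(0,1)$, and all its other zeros have larger modulus. Different primes have different $t_A$.}

\medskip\noindent
Indeed, $A$ is the kneading data of the tent map of slope $1/t_A>\sqrt2$. This map is mixing, and $P_A$ is the reversed characteristic polynomial of its primitive Markov matrix.

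\head{Levels}
A zero $\rho$ of a polynomial with coefficients $\pm1$ is an algebraic unit with $1/2<|\rho|<2$. For any algebraic unit $\rho$, let $\sigma(\rho)$ be the largest value of $\big|\log|\rho'|\big|$ over the conjugates $\rho'$ of $\rho$. Then $\sigma(\rho^n)=n\sigma(\rho)$. If $\rho$ is not a root of unity, Kronecker's theorem gives $\sigma(\rho)>0$, and some conjugate lies in the open unit disc. In that case we call $1/\sigma(\rho)$ the {\it level} of $\rho$.

The next lemma separates the zeros created at different steps of a cascade. The congruence in its proof is the one used by Borwein {\it et al.} \cite{bdm} for Lehmer's problem.

\begin{lemma}
Let $|A|=m$. If a zero of $P_A(x^n)$ is not a root of unity, its level lies strictly between $n$ and $nm$.
\end{lemma}

\begin{proof}
It is enough to take $n=1$. Let $\rho$ be the zero. We have $\sigma(\rho)<\log2<1$. Since $(1-x)P_A(x)\equiv1-x^m\pmod2$, the unit $\gamma=\rho^m$ equals $1+2\beta$ with $\beta$ an algebraic integer. Hence $\gamma-\gamma^{-1}=4\beta(1+\beta)\gamma^{-1}$ is four times a nonzero algebraic integer. Some conjugate $\gamma'$ therefore satisfies $|\gamma'|+|\gamma'|^{-1}\ge4$. This gives $m\sigma(\rho)=\sigma(\gamma)\ge\log(2+\sqrt3)>1$.
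\end{proof}

We call a polynomial $g$ {\it elementary} if it is $1-x^e$ with $e\geq1$, or an irreducible non-cyclotomic factor of some $P_A$, normalized by $g(0)=1$. The {\it level} of $g(x^n)$ is $en$ in the first case and the common level of its zeros in the second. In both cases it equals $n\,\omega(g)$ for a number $\omega(g)\ge1$. Every $P_A$ with $\alpha_1=1$ is a product of integer powers of elementary polynomials.

A {\it regular product} is an expression
\[
G(x)=\prod_g\prod_{n\ge1}g(x^n)^{c(g,n)},
\]
where $g$ runs over finitely many elementary polynomials and the integers $c(g,n)$ are bounded. It has integer Taylor coefficients, is meromorphic in the unit disc, and has no zero or pole in $|x|\le1/2$. Let $G_w$ be the product of its factors of level $w$. We say that $w$ is {\it active} if $G_w\neq1$.

\begin{lemma}
A regular product is rational if it has finitely many active levels, and transcendental over $\Q(x)$ otherwise. It equals $1$ only if no level is active.
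\end{lemma}

\begin{proof}
Finitely many active levels clearly give a rational function. In general write $G_w=(1-x^w)^{b(w)}G'_w$, where all zeros and poles of $G'_w$ have level $w$, and $b(w)=0$ for non-integer $w$. If $G'_w\ne1$, it has a zero or pole in the open unit disc, which no other level can cancel. If this happens for infinitely many $w$, then $G$ is not algebraic.

Otherwise $G$ is a rational function times $G_0=\prod_n(1-x^n)^{b(n)}$. We use Fatou's theorem \cite{fatou}: an algebraic power series with integer coefficients that converges in the open unit disc is rational, and its poles are roots of unity. If $G$ is algebraic, this applies to $G_0$ and $1/G_0$, so $G_0$ is a finite product of integer powers of the $1-x^n$. The Taylor coefficients of $G_0$ determine the $b(n)$ one after another. Hence only finitely many $b(n)$ are nonzero. If $G=1$, the same arguments give $G'_w=1$ and $b(w)=0$ for every $w$.
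\end{proof}

\begin{lemma}
For each prime $A\ne10$, let $Q_A$ be a divisor of $P_A$ that vanishes at $t_A$. A finite product $\prod_{(n,A)}Q_A(x^n)^{c(n,A)}$ whose exponents are not all zero has a zero or a pole in the open unit disc.
\end{lemma}

\begin{proof}
Among the pairs with $c(n,A)\neq0$, take those with least $t_A^{1/n}$, and among these the one with largest $n$. Put $\rho=t_A^{1/n}e^{2\pi i/n}$, a zero of $Q_A(x^n)$. Suppose that $Q_B(\rho^{n'})=0$ and $c(n',B)\neq0$. Then $|\rho|^{n'}\ge t_B$ by (K), and $|\rho|^{n'}\le t_B$ by our choice. So $\rho^{n'}=t_B$ by (K), which shows that $n$ divides $n'$. Our choice also gives $n'\le n$. Thus $n'=n$ and $B=A$, and no other factor vanishes at $\rho$.
\end{proof}

\head{Tame orbits}
A prime $A\neq10$ is {\it tame} if every zero of $P_A$ that is neither a root of unity nor a conjugate of $t_A$ has smaller algebraic degree than $t_A$. We also call $10$ tame. A prime is tame whenever $P_A$ has only one non-cyclotomic irreducible factor.

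This is the case if $|A|$ is a prime number with $2$ as a primitive root, such as $3,5,11$ or $13$, because $P_A$ is then irreducible modulo $2$. It is also the case for every orbit in Table 1. Indeed, if $|A|\le6$ and there were two such factors, one of them would be quadratic. By the bounds on its zeros it would be $1\pm x-x^2$, so $P_A$ would vanish at $t$ or $-t$, where $t=(\sqrt5-1)/2$. But $P_A(-t)\ge2t-t^3-t^4-t^5>0$, and $P_A(t)=0$ only for the words $100$, $100100$ and $100011$. The first has an irreducible polynomial and the other two are not prime.

\section{Cascades to Chaos}

A {\it cascade} $\cal C$ is an infinite sequence of prime orbits $A_0,A_1,\ldots$, called its {\it patterns}. Its orbits are $O_0=1$ and $O_{k+1}=O_k*A_k$, its {\it periods} are $n_k=|O_k|$, and its fractions are $r_k=r(O_k)$. The cascade is {\it bounded} if the lengths $|A_k|$ are bounded. The cascade $O*A*A*\cdots$, with $A$ prime, is the {\it stationary} cascade of pattern $A$ born at $O$. The period-doubling routes of \cite{lr} are the case $A=10$.

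The words $O_k$ converge to an infinite sequence $O_\infty$, and the fractions decrease to the {\it onset point} $r_\infty=0.O_\infty$. We define the {\it series} and the {\it amplitude} of the cascade by
\[
F(x)=\prod_{k\ge0}P_{A_k}(x^{n_k}),\qquad \kappa=2r_\infty-1=\tfrac12F(1/2).
\]
The coefficients of $F$ are the digits of $O_\infty$ written as $\pm1$.

\medskip\noindent
\underline{\it Scaling laws}: The first statement is elementary. It explains the role of $\kappa$.

\begin{theorem}
For every cascade and every $k\ge1$,
\[
r_k-r_\infty=\frac{\kappa}{2^{n_k}-2}\,\big(1+O(4^{-n_k})\big),
\]
with an absolute implied constant. In particular,
\[
\lim_{k\to\infty}2^{n_k}(r_k-r_{k+1})=\kappa,\qquad
\lim_{k\to\infty}\frac{2^{n_k}(r_k-r_{k+1})}{2^{n_{k+1}}(r_{k+1}-r_{k+2})}=1 .
\]
\end{theorem}

\begin{proof}
Write $F(x)=P_{O_k}(x)T(x^{n_k})$ and $q=2^{-n_k}\le1/4$. The sequence $A_k*A_{k+1}*\cdots$ begins with $100$, so $T=1-x-x^2\pm x^3\pm\cdots$. Therefore
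\[
\frac{\kappa}{2r_k-1}=(1-q)T(q)=1-2q+O(q^3),
\]
and this quantity is at least $1/2$. Solving for $r_k-r_\infty=\frac12(2r_k-1-\kappa)$ gives the first formula. The limits follow because $n_{k+1}\ge2n_k$.
\end{proof}

For period doubling, the last limit is the law of \cite{lr}, with one correction. Equation (6) there gives $r_n-r_{2n}=(2r_n-1)/(2^n+1)$, so the weights $2^{2n}$ and $2^{4n}$ in its equation (7) should read $2^n$ and $2^{2n}$. The order of magnitude for period doubling also appears in \cite{tiozzo}.

The intermittency route raises no arithmetical question. For $l$ laminar blocks $O$ followed by a burst $B$, summing the geometric series gives
\[
r(O^lB)-r(O)=\big(r(B)-r(O)\big)\frac{2^{|B|}-1}{2^{l|O|+|B|}-1},
\]
so both the limit and the amplitude are rational.

\medskip\noindent
\underline{\it Relations among cascades}: Theorem 1 leaves one constant for each cascade, and we ask which further laws connect these constants. Given cascades ${\cal C}_1,\ldots,{\cal C}_s$, put $\chi_i(n,A)=1$ if ${\cal C}_i$ applies the pattern $A$ at the period $n$, and $\chi_i(n,A)=0$ otherwise. Let
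\[
\Lambda=\Big\{a\in\Z^s:\ \sum_ia_i\chi_i\text{ has finite support}\Big\}.
\]
We write $\kappa^a=\prod_i\kappa_i^{a_i}$ and $F^a=\prod_iF_i^{a_i}$. For $a\in\Lambda$ all but finitely many factors of $F^a$ cancel, so $\kappa^a$ is a rational number. We call these the {\it exchange relations}.

\begin{theorem}
\begin{itemize}
\item[(a)] The onset points of two bounded cascades are algebraically independent, unless their limit sequences are $V_1*X$ and $V_2*X$ for one infinite sequence $X$ and two words of equal length. In that case $\kappa_1/\kappa_2$ is rational.
\item[(b)] Suppose that the bounded cascades ${\cal C}_1,\ldots,{\cal C}_s$ have infinitely many periods in common, or that every pattern used infinitely often is tame. Then the exchange relations generate all Laurent polynomial relations among $\kappa_1,\ldots,\kappa_s$ over $\Qb$. The onset points generate a field of transcendence degree $s-\operatorname{rank}\Lambda$.
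\item[(c)] Let $O$ be any characteristic orbit. As $A$ runs over all prime orbits, the onset points of the cascades $O*A*A*\cdots$ are algebraically independent.
\end{itemize}
\end{theorem}

Here are some examples. With $O=1$, part (c) gives the joint independence of the onset points of doubling, tripling, quadrupling, the three kinds of quintupling, and so on. Part (b) applies to any bounded cascades whose patterns eventually belong to Table 1, in any order. Thus tripling cascades born at periods $n$ and $n'$ have rationally proportional amplitudes if $n/n'$ is a power of $3$, and any family in which this never happens is independent.

Next take $A=10010$ and $B=10001$. The cascades that repeat the pairs $AA$, $BB$, $AB$ and $BA$ satisfy
\[
\kappa_{AA}\,\kappa_{BB}=\kappa_{AB}\,\kappa_{BA},
\]
and by (b) this generates all their relations. Finally, for a set $S\subset\mathbb N$, use $A$ at the steps $k\in S$ and $B$ at the others. There is a continuum of infinite sets $S$ with pairwise finite intersections. By (b), their onset points are all algebraically independent.

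\section{Independence of the Onset Points}

The series of a bounded cascade is a regular product in which $c(g,n)=0$ unless $n$ is a period. It is not rational. Indeed, either it has infinitely many zeros $t_{A_k}^{1/n_k}$ in the disc, or it is a polynomial times $\prod_k(1-x^{2^kp})$ and Lemma 2 applies. For bounded cascades ${\cal C}_1,\ldots,{\cal C}_s$, put
\[
\Lambda_F=\{a\in\Z^s:\ F^a\in\Q(x)\}\supset\Lambda .
\]
We first reduce the problem to finding $\Lambda_F$, and then we find it.

\begin{proposition}
Numbers $F^a(1/2)$ whose exponents $a$ lie in distinct classes modulo $\Lambda_F$ are linearly independent over $\Qb$.
\end{proposition}

It follows that the relations $\kappa^a\in\Q$, $a\in\Lambda_F$, generate all the others, and that the transcendence degree is $s-\operatorname{rank}\Lambda_F$. The proof is a form of Mahler's method without a functional equation. The dimension count in Step 3 is modelled on the auxiliary constructions of \cite{kubota,af,af2}.

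\begin{proof}
Suppose there is a linear relation, and take one with the least number $h\ge2$ of terms. After dividing by the first term it reads
\begin{equation}\label{rel}
\sum_{j=1}^h\lambda_j\eta_j=0,\qquad \eta_j=H_j(1/2),\quad H_j=F^{a^{(j)}},\quad 0\neq\lambda_j\in\Qb .
\end{equation}
Here $H_1=1$, the other $H_j$ are not rational, and any $h-1$ of the $\eta_j$ are linearly independent over $\Qb$.

Let $w_1<w_2<\cdots$ be the levels that are active for at least one $H_j$. There are infinitely many by Lemma 2. If the ratios $w_k/w_{k-1}$ are bounded (the {\it dense case}), put $N_\nu=w_\nu$. Otherwise (the {\it sparse case}), put $N_\nu=w_{k_\nu}$, where $w_{k_\nu}/w_{k_\nu-1}\to\infty$.

Fix a non-principal ultrafilter on the indices $\nu$. Limits, estimates and the words ``almost all'' refer to it, and we usually omit $\nu$. A quantity with finitely many possible values is constant for almost all $\nu$.

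Let $\K$ be Robinson's asymptotic field \cite{robinson}. It consists of the complex sequences that are $O(2^{cN})$ for some $c$, modulo those that are $O(2^{-cN})$ for every $c$. It contains $\mathbb C$. Its bounded elements form a valuation ring, on which the limit is a ring homomorphism to $\mathbb C$.

\medskip\noindent
{\it Step 1: independent variables.}
Let $C$ bound the numbers $\omega(g)$ that occur, and let $p_i$ be the first period of ${\cal C}_i$ with $p_i\ge N/C$. Every factor $g(x^n)$ of $F_i$ of level at least $N$ is a polynomial in $x^{p_i}$. Since the cascades are bounded, $p_i\asymp N$ and the prime divisors of $p_i$ are bounded.

Put $i$ and $i'$ in the same class when $p_i/p_{i'}$ is constant for almost all $\nu$. Let $e_1,\ldots,e_t$ be the greatest common divisors of the $p_i$ in the different classes. Then $e_l\asymp N$, and no ratio $e_l/e_{l'}$ with $l\neq l'$ is constant. We claim that
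\begin{equation}\label{sep}
|\mu_1e_1+\cdots+\mu_te_t|\to\infty\qquad\text{for every nonzero }\mu\in\Z^t .
\end{equation}
We use the $S$-unit theorem \cite{evertse}. It says that a linear equation $\sum\mu_lx_l=0$ has, up to a common factor, only finitely many solutions that are built from a fixed finite set of primes and have no vanishing proper subsum. If (\ref{sep}) failed, then $\sum\mu_le_l-b=0$ for almost all $\nu$ and a fixed integer $b$. The theorem, applied to a minimal vanishing subsum, would make some $e_l/e_{l'}$ or some $e_l$ constant. This proves (\ref{sep}).

Put $z_l=2^{-e_l}\in\K$, and let $\cal R$ be the ring of convergent power series in $Z_1,\ldots,Z_t$ with rational coefficients. The terms of high degree of a series contribute less at $z$ than any given monomial. Among the finitely many remaining monomials, (\ref{sep}) shows that one dominates. So every nonzero $T\in\cal R$ has a term $bZ^\mu$ with $T(z)/z^\mu\to b\neq0$.

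Thus evaluation at $z$ embeds $\cal R$ in $\K$. Let $E$ be the field generated by its image, let $K=\Q(z)$, and let $\overline K$ be the field of elements of $\K$ that are algebraic over $K$. Comparing dominant terms shows that a bounded element of $K$ has a rational limit. A bounded element of $\overline K$ has an algebraic limit, as one sees by dividing an equation over $K$ by its largest coefficient and taking limits.

\medskip\noindent
{\it Step 2: heads and tails.}
Let $u_i$ be the value at $1/2$ of the product of the factors of $F_i$ of level less than $N$. Periods grow at least geometrically, so these factors have total degree $O(N)$. Hence $u_i$ is a rational number with numerator and denominator $2^{O(N)}$. Moreover $u_i\to F_i(1/2)\neq0$.

If $i$ is in the class $l$, the other factors of $F_i$ have the form $g(x^{ne_l})^{c_\nu(g,n)}$ with bounded exponents. For each $(g,n)$ the exponent takes one value $c(g,n)$ for almost all $\nu$. Let $T_i$ be the regular product $\prod g(Z_l^n)^{c(g,n)}$. The factors with $n>n_0$ contribute $1+O(2^{-n_0e_l})$ at $x=1/2$, for any $n_0$. Therefore $F_i(1/2)=u_iT_i(z_l)$ in $\K$.

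Put $U_j=u^{a^{(j)}}$ and $S_j=T^{a^{(j)}}=\prod_lS_{j,l}(Z_l)$, where each $S_{j,l}$ is a regular product. Then $S_1=1$, $U_j\to\eta_j$, and (\ref{rel}) becomes
\begin{equation}\label{rel2}
\sum_{j=1}^h\lambda_jU_jS_j(z)=0 .
\end{equation}
For fixed $c$, only boundedly many pairs $(g,n)$ give levels in $[N,cN]$. So for almost all $\nu$ and every $w\in[N,cN]$,
\[
(H_j)_w(x)=\prod_l(S_{j,l})_{w/e_l}(x^{e_l}).
\]
In particular:
\begin{equation}\label{act}
\text{if such a $w$ is active for $H_j$, then $w/e_l$ is active for some $S_{j,l}$.}
\end{equation}

\medskip\noindent
{\it Step 3: heads and tails are linearly disjoint.}
Choose among the $u_i$ a transcendence basis $y_1,\ldots,y_d$ of $K(u)$ over $K$. We claim that it stays algebraically independent over $E$. Otherwise $\Phi(z,y)=0$ for a nonzero $\Phi\in{\cal R}[Y_1,\ldots,Y_d]$. Let $\Phi$ have degree $D_0$ in $Y$ and order of vanishing $q_0$ in $Z$.

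Let $V(q,D)$ be the space of elements of ${\cal R}[Y]$ of degree at most $D$ in $Y$, modulo those of order at least $q$ in $Z$. Its dimension over $\Q$ is $\binom{q+t-1}{t}\binom{D+d}{d}$. Orders add under multiplication, so multiplying by $\Phi$ injects $V(q-q_0,D-D_0)$ into $V(q,D)$. For $q=kD$ with $k$ fixed, the cokernel has dimension $O(D^{t+d-1})$.

The polynomials in $(Z,Y)$ of total degree at most $D$ form a space of dimension at least $D^{t+d}/(t+d)!$. For large $D$, some nonzero such polynomial $Q$, which we scale to have integer coefficients, therefore satisfies
\[
Q=\Phi\Psi+R,\qquad \Psi,R\in{\cal R}[Y],\quad R\text{ of order at least }kD\text{ in }Z .
\]
As $y$ is bounded, this gives $Q(z,y)=O(2^{-c_1kDN})$.

On the other hand $Q(z,y)\ne0$, because $(z,y)$ is algebraically independent over $\Q$. Being a nonzero rational number with denominator at most $2^{c_2DN}$, it has modulus at least $2^{-c_2DN}$. The constants $c_1,c_2>0$ do not depend on $k$ or $D$. Taking $k>c_2/c_1$ gives a contradiction and proves the claim.

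So $\overline K(u)$ and $\overline KE$ are free over $\overline K$. The characteristic is zero and $\overline K$ is algebraically closed in both fields. Hence they are linearly disjoint over $\overline K$ \cite[Ch.\ VIII, \S4]{lang}.

\medskip\noindent
{\it Step 4: the dense case.}
Let $B$ bound the ratios $w_k/w_{k-1}$. Every interval $[cN,cBN]$ with $c\geq1$ contains some $w_k$. By (\ref{act}), some $S_{j,l}$ has infinitely many active levels, so it is transcendental by Lemma 2. Then $S_j$ is transcendental over $\Q(Z)$. Otherwise we could take an equation for it and, for each $l'\neq l$ in turn, divide out the common power of $Z_{l'}$ and set $Z_{l'}=0$. This would leave an equation for $S_{j,l}$. Thus $S_j(z)\notin\overline K$.

Since $S_1=1$, the space $W\subset\overline K^h$ of linear relations among $S_1(z),\ldots,S_h(z)$ has dimension at most $h-2$. By (\ref{rel2}) and Step 3, the vector $(\lambda_jU_j)_j$ lies in the $\K$-span of $W$. Take a basis matrix of $W$ and a square submatrix of maximal size whose determinant is largest, and let $J$ be its set of columns. By Cramer's rule, $W$ has a basis $(\theta_{ij})_j$, $i\in J$, with bounded entries and with the identity matrix in the columns $J$. Therefore
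\[
\lambda_jU_j=\sum_{i\in J}\lambda_iU_i\,\theta_{ij}\qquad(1\le j\le h).
\]
The limits of the $\theta_{ij}$ are algebraic by Step 1. Taking limits, all the $\eta_j$ lie in the $\Qb$-span of at most $h-2$ of them. This contradicts the minimality of $h$.

\medskip\noindent
{\it Step 5: the sparse case.}
The active levels below $N$ are now $o(N)$, so each $U_j$ has numerator and denominator $2^{o(N)}$. By (\ref{rel2}), $\sum\lambda_jU_j=O(2^{-c_1N})$. Liouville's inequality in the number field $\Q(\lambda_1,\ldots,\lambda_h)$ forces $\sum\lambda_jU_j=0$. Hence
\[
\sum_j\lambda_jU_j\big(S_j(z)-1\big)=0 .
\]
The level $N$ is active for some $H_j$. By (\ref{act}) and Lemma 2 some $S_{j,l}\neq1$, and so $S_j\neq1$. Let $z^\mu$ be the dominant monomial among all those in the series $S_j-1$, and let $b_j\in\Z$ be its coefficient in $S_j$. Dividing by $z^\mu$ and taking limits gives $\sum\lambda_jb_j\eta_j=0$. Here $b_1=0$ and some $b_j\neq0$, which again contradicts the minimality of $h$.
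\end{proof}

\medskip\noindent
\underline{\it Proof of Theorem 2(b)}: We must show that $\Lambda_F=\Lambda$. Let $a\in\Lambda_F$ and $c=\sum a_i\chi_i$, so that
\[
F^a=\prod_{(n,A)}P_A(x^n)^{c(n,A)}
\]
is rational. It is enough to prove that $c(n,A)=0$ for $A\ne10$ and large $n$. For then $F^a$ is a rational function times $\prod_n(1-x^n)^{c(n,10)}$, and Lemma 2 shows that $c(n,10)=0$ for large $n$ as well.

Suppose first that there are infinitely many common periods, and let $p<p'$ be two of them. By Lemma 1, the zeros and poles of $F^a$ in the disc with level between $p$ and $p'$ are exactly those of the finite product over $p\le n<p'$ and $A\neq10$. For large $p$ there are none, since $F^a$ is rational. By Lemma 3, all the exponents of this finite product vanish.

Suppose next that the recurring patterns are tame. For an algebraic number put $\delta(\rho)=\min_{k\ge1}\deg\rho^k$, so that $\delta(\rho^n)=\delta(\rho)$. By (K), no other conjugate of $t_A$ has the same $k$th power as $t_A$. Hence $\delta(t_A)=\deg t_A$. Let $f_A$ be the minimal polynomial of $t_A$.

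Assume that some patterns $A\neq10$ have $c(n,A)\ne0$ for infinitely many $n$, and let $D$ be the largest $\deg t_A$ among them. By tameness, for large $w$ the zeros and poles of $F^a$ in the disc with level $w$ and $\delta=D$ are exactly those of
\[
\prod f_A(x^n)^{c(n,A)},\qquad\text{taken over }\deg t_A=D,\quad n/\sigma(t_A)=w .
\]
For infinitely many $w$ this finite product has a nonzero exponent. By Lemma 3, $F^a$ then has infinitely many zeros or poles, a contradiction.\qed

\medskip\noindent
\underline{\it Proof of Theorem 2(c)}: Take finitely many distinct primes $A$, let $F_A$ be the corresponding series, and suppose that $\prod F_A^{a_A}$ is rational. Apart from those of $P_O$, the factors of $F_A$ have levels $|O|\,|A|^k\omega(g)$, with finitely many $g$. If $|A|$ and $|B|$ are multiplicatively independent, then $F_A$ and $F_B$ therefore share only finitely many levels.

Group the patterns by multiplicative dependence of their lengths. By Lemma 2, the product over each group is itself rational. The lengths in a group have a common power $M$, so its cascades share the periods $|O|M^j$. By the proof of (b), the sum $\sum a_A\chi_A$ over the group has finite support. The patterns are distinct, so every $a_A$ is zero. Thus $\Lambda_F=0$, and the Proposition gives the result.\qed

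\medskip\noindent
\underline{\it Proof of Theorem 2(a)}: If the limit sequences are $V_1*X$ and $V_2*X$ with $|V_1|=|V_2|$, then $F_1/F_2=P_{V_1}/P_{V_2}$ and $\kappa_1/\kappa_2$ is rational. Conversely, suppose that the onset points are algebraically dependent. By the Proposition, $F_1^a/F_2^b$ is rational for some $(a,b)\neq(0,0)$. Neither series is algebraic, so $ab\neq0$.

We first show that $a=b$. Suppose that ${\cal C}_1$ has infinitely many patterns $A_k\neq10$. By (K) and Lemma 1, the numbers $t_{A_k}^{1/n_k}$ are simple zeros of $F_1$. For large $k$, the order of $F_2$ there is $a/b$, which is therefore a positive integer. Then $F_2$ has infinitely many zeros in the disc, so ${\cal C}_2$ also has infinitely many patterns other than $10$. By symmetry $b/a$ is a positive integer, and $a=b$. If instead both cascades end in period doubling, the large periods of ${\cal C}_1$ can be inactive levels of $F_1^a/F_2^b$ only if $a=b$. In either case $F_1/F_2$ is algebraic, hence rational by Lemma 2.

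Write $R_1F_1=R_2F_2$ with polynomials that do not vanish at $0$. Label the cascades so that $d=\deg R_2\ge\deg R_1$. Let $n$ be a large period of ${\cal C}_1$, and write
\[
F_1=P_{V_1}(x)\sum_j\tau_jx^{jn},\qquad F_2=\sum_i\epsilon_ix^i,
\]
with $|V_1|=n$ and $\tau_j,\epsilon_i=\pm1$. For $d\le i<n$, the coefficient of $x^{jn+i}$ in $R_1F_1$ is $\tau_j$ times that of $x^i$. So for each $j$ the finite sequence
\[
\Delta_i=\epsilon_i-\tau_j\epsilon_{jn+i}\in\{0,2\epsilon_i\},\qquad0\le i<n,
\]
satisfies the linear recurrence of order $d$ given by $R_2$. This recurrence can be run in both directions and $\Delta$ takes at most three values. Hence $\Delta$ is periodic, with a period $q\le3^d$. If $\Delta$ is not identically zero, then $\epsilon_i$ is constant on a residue class modulo $q$ within $[0,n)$.

Suppose this happened for infinitely many $n$. Then $\epsilon_i$ would be constant on a whole residue class, for some $q\le3^d$. Take a period $n'\ge q$ of ${\cal C}_2$, so that $\epsilon_{jn'+i}=\tau'_j\epsilon_i$ for $0\le i<n'$. Given $j$, choose $i<q$ with $jn'+i$ in that class. The index $(j+q)n'+i$ is in it too, so $\tau'_{j+q}=\tau'_j$. This would make $F_2$ rational, which it is not.

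Thus for every large period $n$ of ${\cal C}_1$ all the sequences $\Delta$ vanish. This means that $F_2=P_{V_2}(x)\sum_j\tau_jx^{jn}$, where $V_2$ consists of the first $n$ digits of the second limit sequence. The signs $\tau_j$ define the required sequence $X$.\qed

\section{Conclusions}

The period-doubling law of \cite{lr} holds for every cascade in the ordered set of binary sequences, and it leaves a single amplitude free. For two bounded cascades, for all the stationary cascades born at one orbit, and for bounded families that are tame or share infinitely many periods, we have found every algebraic law that connects these amplitudes. The only ones are those produced by cascades that take the same steps.

Two questions remain. For three or more bounded cascades outside these classes, the Proposition shows that all relations are generated by monomial ones, but we have not proved that $\Lambda_F=\Lambda$. For unbounded cascades we obtain the scaling law but no independence. Finally, these results concern the binary fractions, which are common to all unimodal families. They say nothing about the arithmetic of the bifurcation parameters of a particular map.

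\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|l|}\hline
$A$ & $r(A)$ & $P_A(x)$\\ \hline\hline
$10$ & $2/3$ & $1-x$\\
$10010$ & $18/31$ & $1-x-x^2+x^3-x^4$\\
$100$ & $4/7$ & $1-x-x^2$\\
$10001$ & $17/31$ & $1-x-x^2-x^3+x^4$\\
$100010$ & $34/63$ & $1-x-x^2-x^3+x^4-x^5$\\
$1000$ & $8/15$ & $1-x-x^2-x^3$\\
$100001$ & $11/21$ & $1-x-x^2-x^3-x^4+x^5$\\
$10000$ & $16/31$ & $1-x-x^2-x^3-x^4$\\
$100000$ & $32/63$ & $1-x-x^2-x^3-x^4-x^5$\\ \hline
\end{tabular}
\caption{The prime orbits of period at most six, in the Lorenz order. All are tame.}
\end{center}
\end{table}

\end{document}
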